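# Covering by hyperplanes: an application of pcf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Głodkowski and Koszmider asked whether ZFC proves that every subset of a Banach space $X$ of size less than $\mathrm{cf}([\mathrm{dens}\,X]^{\aleph_0})$ lies in countably many hyperplanes. We prove this for all spaces with density in $[\mu,2^\mu]$, where $\mu<\aleph_\mu$ is a strong limit singular cardinal of countable cofinality. With no assumption on cardinal arithmetic, we prove it for sets of size less than $\aleph_{\omega_1}$ in Asplund spaces, in Gâteaux smooth spaces, and more generally whenever the dual ball is fragmentable. We do not settle the question in full; 5.3 says what is left.

## Annotated Content

**§1 The question and the relevant singular cardinal**

[We state the Main Theorem 1.3. A counterexample determines a cardinal $\mu$ of countable cofinality with a large covering number.]

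**§2 Absorbing a strategy into few small sets**

[Club guessing fits $\omega_1$ rounds of any strategy into countably many sets from a fixed family. So it suffices to choose annihilating functionals in a way that stabilizes along $\omega_1$-chains.]

**§3 Fragmentable dual balls**

[Here such a choice is given by a sequence of ordinal ranks.]

**§4 Tightness and long null sequences**

[Small tightness gives many functionals with small supports. Large tightness gives null sequences of all regular lengths, to which pcf applies.]

**§5 The value of non(X)**

[We draw the conclusions, including some on barrelled subspaces and separable quotients.]

## §1 The question and the relevant singular cardinal

Banach spaces are real. A hyperplane is the kernel of a nonzero bounded functional. We write $K_X$ for the unit ball of $X^*$ with the weak\* topology.

Let $\mathrm{non}(X)$ be the least size of a subset of $X$ that is not covered by countably many hyperplanes. By [GK, Theorem 2], for nonseparable $X$,
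$$\mathrm{dens}\,X\le \mathrm{non}(X)\le \mathrm{cf}([\mathrm{dens}\,X]^{\aleph_0},\subseteq).$$

**1.1 Question** ([GK, Question 5(2)]). Does ZFC prove that the second inequality is always an equality?

Equality is proved in [GK] for spaces with a fundamental biorthogonal system, for density $\aleph_n$, and under GCH or Martin's Maximum. It is also shown there that a failure has large cardinal strength. These results do not determine $\mathrm{non}(X)$ for a general space of density $\aleph_\omega$ when $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$.

**1.2 Definition.** Let $\aleph_0=\mathrm{cf}(\mu)<\mu$.

1) $\mathrm{cov}(\mu)=\mathrm{cov}(\mu,\mu,\aleph_1,2)$ is the least size of a family $\mathcal A\subseteq[\mu]^{<\mu}$ such that each countable subset of $\mu$ is included in a member of $\mathcal A$. Recall that $\mathrm{cov}(\mu)>\mu$, and that $\mathrm{cov}(\mu)=2^\mu$ if $\mu$ is strong limit.

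2) $\mathrm{pp}(\mu)$ is the supremum of the cardinals $\mathrm{cf}(\prod\mathfrak a/D)$. Here $\mathfrak a$ is a countable unbounded set of regular cardinals below $\mu$, and $D$ is an ultrafilter on $\mathfrak a$ containing no bounded set.

3) $Y\subseteq X$ is *coverable* if countably many hyperplanes cover it. It is *thin* if there are nonzero $f_m\in X^*$ ($m<\omega$) such that, for each $y\in Y$, we have $f_m(y)=0$ for all large $m$. Thin sets are coverable.

4) $K_X$ is *fragmentable* if for some metric $d$ on it, every nonempty subset of $K_X$ has nonempty relatively weak\* open subsets of arbitrarily small $d$-diameter.

5) $t(X)$ is the tightness of $K_X$. This is the least infinite $t$ such that any point in the closure of a set is in the closure of at most $t$ of its members.

**1.3 Main Theorem.** *Assume*

- (a) *$X$ is a Banach space and $Y\subseteq X$;*
- (b) $\aleph_0=\mathrm{cf}(\mu)<\mu\le\mathrm{dens}\,X$;
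- (c) $|Y|<\mathrm{cov}(\mu)$.

*Then:*

1) *If $K_X$ is fragmentable and $|Y|<\mu^{+\omega_1}$, then $Y$ is thin.*

2) *If $|\alpha|^{t(X)}<\mu$ for all $\alpha<\mu$, then $Y$ is thin.*

3) *Suppose that $\mu$ is strong limit, or $t(X)\ge\mu$, or $X=C(L)$ with $L$ compact and scattered. Then $Y$ is thin if $|Y|<\mu^{+\omega_1}$, and $Y$ is coverable if $|Y|<\mathrm{pp}(\mu)$.*

**1.3A Remark.** 1) $K_X$ is fragmentable if $X$ is Asplund [NP] or has an equivalent Gâteaux differentiable norm [R2].

2) If $\mu<\aleph_\mu$, then $\mathrm{pp}(\mu)=\mathrm{cov}(\mu)$ by [Sh1, IX, 3.7]. For such $\mu$, the last condition in part (3) follows from (c).

The link with 1.1 is the following.

**1.4 Fact.** *Assume $\aleph_0<\kappa\le\lambda<\mathrm{cf}([\kappa]^{\aleph_0})$. Let $\mu$ be the least infinite cardinal with $\mathrm{cf}([\mu]^{\aleph_0})>\lambda$. Then*

- (α) *$\aleph_0=\mathrm{cf}(\mu)<\mu\le\kappa$ and $\lambda<\mathrm{cov}(\mu)$;*
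- (β) *if $2^{\aleph_0}<\aleph_\omega$, then $|\alpha|^{\aleph_0}<\mu$ for all $\alpha<\mu$.*

*Proof.* Clearly $\aleph_0<\mu\le\kappa$. Suppose that some $\mathcal A\subseteq[\mu]^{<\mu}$ of size at most $\lambda$ covers all countable subsets of $\mu$. Replace each member of $\mathcal A$ by a cofinal family of its countable subsets, of size at most $\lambda$. This gives $\mathrm{cf}([\mu]^{\aleph_0})\le\lambda$, which is false. If $\mathrm{cf}(\mu)>\aleph_0$, the proper initial segments of $\mu$ would form such an $\mathcal A$. So (α) holds.

For (β), suppose $\alpha<\mu\le|\alpha|^{\aleph_0}$. We may take $\alpha$ infinite. Then
$$\mathrm{cf}([\mu]^{\aleph_0})\le\mu^{\aleph_0}=|\alpha|^{\aleph_0}=2^{\aleph_0}\cdot\mathrm{cf}([\alpha]^{\aleph_0})\le\lambda,$$
a contradiction. $\square_{1.4}$

## §2 Absorbing a strategy into few small sets

In §§2–4, $\mu$ is singular of cofinality $\aleph_0$, and $\langle\mu_m:m<\omega\rangle$ is an increasing sequence of cardinals with limit $\mu$ and $\mu_0\ge\aleph_3$.

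We use Shelah's club guessing ([Sh1, III, §2]; see also [AM]) in the following form. There is $\bar C=\langle C_\delta:\delta<\omega_3,\ \mathrm{cf}(\delta)=\aleph_1\rangle$ such that each $C_\delta$ is a club of $\delta$ of order type $\omega_1$, and every club of $\omega_3$ includes some $C_\delta$. Combining it with characteristic functions of elementary submodels is also Shelah's technique, from [Sh1, IX].

**2.1 Claim.** *Assume $\lambda$ is a cardinal and $\mu\le\lambda<\mu^{+\omega_1}$. Then there is $\mathcal P\subseteq[\lambda]^{<\mu}$ of size at most $\lambda$ with the following property. For every function $G:{}^\omega([\lambda]^{<\mu})\to\lambda$ there are sets $I_m(i)$, for $m<\omega$ and $i<\omega_1$, such that:*

- (α) *$I_m(i)\subseteq I_m(j)$ when $i<j$;*
- (β) *for each $m$, some member of $\mathcal P$ includes $\bigcup_{i<\omega_1}I_m(i)$;*
- (γ) *for each $i$, the ordinal $G(\langle I_n(i):n<\omega\rangle)$ belongs to $I_m(i+\omega)$ for all large $m$.*

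**2.1A Remark.** The family $\mathcal P$ is chosen before $G$. The models used below need not be closed under $\omega$-sequences, so the continuum may be large.

*Proof.* Let $\mathfrak b$ be the set of regular cardinals in $(\mu,\lambda]$. It is countable, so it is an increasing union of finite sets $\mathfrak b_m$.

For $\mu\le\beta<\lambda$, fix a bijection $h_\beta:|\beta|\to\beta$. For $S\subseteq\lambda$, let $\mathrm{cl}(S)$ be the closure of $S$ under the partial function $(\beta,\xi)\mapsto h_\beta(\xi)$. For $\beta<\lambda$ of cofinality $\aleph_3$, fix a club $E_\beta\subseteq\beta$ of order type $\omega_3$. Put
$$\mathcal P=\Big\{\mathrm{cl}\Big(\mu_m\cup\bigcup_{\beta\in u}E_\beta\Big): m<\omega,\ u\text{ a finite set of ordinals}<\lambda\text{ of cofinality }\aleph_3\Big\}.$$
Then $\mathcal P\subseteq[\lambda]^{<\mu}$ and $|\mathcal P|\le\lambda$.

Let $G$ be given and let $\chi$ be a large regular cardinal. Choose an increasing continuous chain $\langle M_\zeta:\zeta\le\omega_3\rangle$ of elementary submodels of $(\mathcal H(\chi),\in)$ such that:

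- (i) $|M_\zeta|=\mu$ and $\mu+1\subseteq M_0$;
- (ii) $\lambda$, $G$, $\bar C$ and the sequences $\langle\mu_m\rangle$, $\langle\mathfrak b_m\rangle$, $\langle h_\beta\rangle$ belong to $M_0$;
- (iii) $\langle M_\eta:\eta\le\zeta\rangle\in M_{\zeta+1}$ for $\zeta<\omega_3$.

For $\tau\in\mathfrak b$, let $g_\zeta(\tau)=\sup(M_\zeta\cap\tau)$, which is less than $\tau$. For $\zeta<\omega_3$ we have $g_\zeta(\tau)\in M_{\zeta+1}$. So $\zeta\mapsto g_\zeta(\tau)$ is strictly increasing and continuous, and $\beta_\tau=g_{\omega_3}(\tau)$ has cofinality $\aleph_3$.

As $\mathfrak b$ is countable, the set
$$E=\{\zeta<\omega_3: g_\zeta(\tau)\in E_{\beta_\tau}\text{ for all }\tau\in\mathfrak b\}$$
is a club. Choose $\delta$ with $C_\delta\subseteq E$, and list $C_\delta$ increasingly as $\langle\zeta_i:i<\omega_1\rangle$. Define
$$I_m(i)=\mathrm{cl}\big(\mu_m\cup\{g_{\zeta_j}(\tau):j<i,\ \tau\in\mathfrak b_m\}\big).$$

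Clause (α) is clear. Clause (β) holds with $u=\{\beta_\tau:\tau\in\mathfrak b_m\}$, since $C_\delta\subseteq E$. For clause (γ) we first show:

$(*)$ If $j<\omega_1$ and $\alpha\in M_{\zeta_j}\cap\lambda$, then there is $k<\omega$ such that $\alpha\in I_m(j+k)$ for all large $m$.

[Why? Use induction on $\alpha$, for all $j$ at once. The case $\alpha<\mu$ is trivial. Otherwise let $\tau=|\alpha|^+\in\mathfrak b$ and $\beta=g_{\zeta_j}(\tau)$. Then $\alpha<\beta<\tau$ and $\beta\in M_{\zeta_{j+1}}$. So $\xi=h_\beta^{-1}(\alpha)$ is in $M_{\zeta_{j+1}}$, and $\xi<|\alpha|\le\alpha$. By induction, for some $k$ and all large $m$ we have $\xi\in I_m(j+1+k)$. Also $\beta\in I_m(j+1)$ once $\tau\in\mathfrak b_m$. Hence $\alpha=h_\beta(\xi)\in I_m(j+1+k)$ for all large $m$.]

Now fix $i<\omega_1$. Since $\omega_3\subseteq M_0$, both $C_\delta$ and $i$ are in $M_0$. The sequence $\langle I_n(i):n<\omega\rangle$ is definable from $\langle M_\eta:\eta\le\zeta_i\rangle$ and members of $M_0$. So it, and its image under $G$, belong to $M_{\zeta_i+1}\subseteq M_{\zeta_{i+1}}$. Now $(*)$ gives (γ). $\square_{2.1}$

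**2.2 Definition.** Let $Y=\{y_\alpha:\alpha<\lambda\}\subseteq X$, and write $Y_I=\{y_\alpha:\alpha\in I\}$. A *stable choice* for $(Y,\mu)$ is a pair $(A,c)$ such that:

- (a) $A:[\lambda]^{<\mu}\to[\mu]^{<\mu}$ is $\subseteq$-monotone;
- (b) for $I\in[\lambda]^{<\mu}$ and $\gamma\in\mu\setminus A(I)$, $c(I,\gamma)$ is a nonzero bounded functional vanishing on $Y_I$;
- (c) if $\langle I_i:i<\omega_1\rangle$ is $\subseteq$-increasing and $\gamma\in\mu\setminus A(I_i)$ for every $i$, then $\langle c(I_i,\gamma):i<\omega_1\rangle$ is eventually constant.

**2.3 Main Lemma.** *Assume*

- (a) *$Y\subseteq X$ has cardinality $\lambda$, and $\mu\le\lambda<\mu^{+\omega_1}$;*
- (b) $\lambda<\mathrm{cov}(\mu)$;
- (c) *$(A,c)$ is a stable choice for $(Y,\mu)$.*

*Then $Y$ is thin.*

*Proof.* Take $\mathcal P$ from 2.1. By (b), there is a set $\{\gamma_n:n<\omega\}\subseteq\mu$ that is included in no $A(P)$ with $P\in\mathcal P$.

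Call $I$ *admissible* if it is included in a member of $\mathcal P$. For admissible $I$, monotonicity of $A$ lets us define
$$n(I)=\min\{n:\gamma_n\notin A(I)\},\qquad f_I=c(I,\gamma_{n(I)}).$$

Suppose $Y$ is not thin. Then for every sequence $\langle I_m:m<\omega\rangle$ of admissible sets there is $\alpha<\lambda$ such that $f_{I_m}(y_\alpha)\ne0$ for infinitely many $m$. Let $G(\langle I_m:m<\omega\rangle)$ be such an $\alpha$, and let $G$ be $0$ on all other sequences. Apply 2.1 to $G$. By 2.1(β), all the resulting sets $I_m(i)$ are admissible.

Fix $m$. The sequence $\langle n(I_m(i)):i<\omega_1\rangle$ of natural numbers is non-decreasing, hence eventually constant. By 2.2(c), $\langle f_{I_m(i)}:i<\omega_1\rangle$ is eventually constant too. So there is one $i^*<\omega_1$ from which on these sequences are constant for every $m$.

Let $\alpha=G(\langle I_m(i^*):m<\omega\rangle)$. For all large $m$ we have $\alpha\in I_m(i^*+\omega)$, and therefore
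$$f_{I_m(i^*)}(y_\alpha)=f_{I_m(i^*+\omega)}(y_\alpha)=0.$$
This contradicts the choice of $G$. $\square_{2.3}$

## §3 Fragmentable dual balls

The ranks used here are those of Ribarska's relatively open partitions [R1].

**3.1 Claim.** *Assume $K_X$ is fragmentable. Then we can choose a point $\mathrm{top}(F)\in F$ in every nonempty closed $F\subseteq K_X$ so that the following holds. Whenever $\langle F_i:i<\omega_1\rangle$ is a decreasing sequence of nonempty closed sets, $\langle\mathrm{top}(F_i):i<\omega_1\rangle$ is eventually constant.*

*Proof.* Let $d$ be a fragmenting metric. For each $n$, define decreasing closed sets $D^n_\xi$ by recursion on $\xi$, until the empty set is reached. Start with $D^n_0=K_X$ and take intersections at limits. Obtain $D^n_{\xi+1}$ by removing from $D^n_\xi$ a nonempty relatively open set of $d$-diameter less than $2^{-n}$.

Let $\rho_n(f)$ be the unique $\xi$ with $f\in D^n_\xi\setminus D^n_{\xi+1}$, and let $\rho(f)=\langle\rho_n(f):n<\omega\rangle$. If $\rho_n(f)=\rho_n(g)$ then $d(f,g)<2^{-n}$. So $\rho$ is one-to-one.

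The sets $\{f:\rho_n(f)\ge\xi\}=D^n_\xi$ are closed. By compactness, $\rho_n$ attains a maximum on each nonempty closed set, and the points where it does so form a closed set.

Given $F$, let $F^0=F$, and let $F^{n+1}$ be the set of points of $F^n$ at which $\rho_n$ is maximal. Then $\bigcap_nF^n$ is a single point, which we call $\mathrm{top}(F)$. It is the member of $F$ with lexicographically largest $\rho$.

Along a decreasing sequence $\langle F_i:i<\omega_1\rangle$, the values $\rho(\mathrm{top}(F_i))$ are lexicographically non-increasing. Once the coordinates below $n$ have become constant, the $n$-th coordinate is a non-increasing sequence of ordinals, so it also becomes constant. As $\mathrm{cf}(\omega_1)>\aleph_0$, all coordinates are constant from some $i$ on. Since $\rho$ is one-to-one, we are done. $\square_{3.1}$

*Proof of 1.3(1).* Enlarging $Y$ if necessary, assume $Y=\{y_\alpha:\alpha<\lambda\}$ with $\lambda=|Y|\ge\mu$.

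Since $\mathrm{dens}\,X\ge\mu$, Riesz's lemma gives vectors $x_\gamma$ ($\gamma<\mu$) at mutual distance at least $1/2$. For $I\in[\lambda]^{<\mu}$, let
$$A(I)=\{\gamma<\mu:x_\gamma\in\overline{\mathrm{span}}\,Y_I\}.$$
Then $|A(I)|\le|I|+\aleph_0<\mu$, and $A$ is monotone.

For $\gamma\notin A(I)$ and $k\ge1$, put
$$F(I,\gamma,k)=\{f\in K_X: f\restriction Y_I=0\text{ and }f(x_\gamma)\ge1/k\}.$$
This set is closed, and by the Hahn–Banach theorem it is nonempty for some $k$. Let $k(I,\gamma)$ be the least such $k$, and let
$$c(I,\gamma)=\mathrm{top}\big(F(I,\gamma,k(I,\gamma))\big).$$

Clause (b) of 2.2 is clear. For clause (c), the natural numbers $k(I_i,\gamma)$ are non-decreasing in $i$, so they are eventually equal to some $k$. From then on the sets $F(I_i,\gamma,k)$ are nonempty and decreasing, and 3.1 applies.

So $(A,c)$ is a stable choice, and $Y$ is thin by 2.3. $\square_{1.3(1)}$

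## §4 Tightness and long null sequences

The division into small and large tightness follows the work of Juhász and Szentmiklóssy [JS] on convergent transfinite sequences. We start with small tightness.

**4.1 Claim.** *Assume*

- (a) *$t=t(X)$ and $\mu\le\mathrm{dens}\,X$;*
- (b) *$|\alpha|^t<\mu$ for all $\alpha<\mu$.*

*Then there are norm one functionals $f_\beta$ ($\beta<\mu$) such that $|\{\beta<\mu:f_\beta(x)\neq0\}|\le t$ for every $x\in X$.*

*Proof.* Let $C\subseteq K_X$ have size at most $t$. There are at most $2^t$ real functions on $C$. So we can choose $S(C)\subseteq X$ of size at most $2^t$ such that every $x\in X$ agrees on $C$ with some member of $S(C)$. Then:

$(*)$ If $f\in\overline C$ vanishes on $S(C)$, then $f=0$.

[Why? If $x$ and $x'$ agree on $C$, they agree on its weak\* closure.]

By recursion on $\beta<\mu$, choose $f_\beta$ of norm one which vanishes on $S(C)$ for every $C\subseteq\{f_\alpha:\alpha<\beta\}$ of size at most $t$. This is possible because the number of vectors involved is at most $(|\beta|+2)^t<\mu\le\mathrm{dens}\,X$.

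Suppose the conclusion fails for $x$. Then there are $\varepsilon>0$ and an increasing sequence $\langle\beta_i:i<t^+\rangle$ with $|f_{\beta_i}(x)|\ge\varepsilon$ for all $i$. By compactness, choose
$$f\in\bigcap_{j<t^+}\overline{\{f_{\beta_i}:j\le i<t^+\}}.$$
Then $|f(x)|\ge\varepsilon$. By the definition of tightness, for some $j<t^+$ we have $f\in\overline C$, where $C=\{f_{\beta_i}:i<j\}$. Every $f_{\beta_i}$ with $i\ge j$ vanishes on $S(C)$, so $f$ does too. This contradicts $(*)$. $\square_{4.1}$

*Proof of 1.3(2).* We use Brian's device of passing to finite initial segments, as presented in [GG, §2.3].

Re-index the functionals of 4.1 as $f_s$, where $s$ ranges over the finite subsets of $\mu$. For $y\in Y$, let $A_y=\bigcup\{s:f_s(y)\ne0\}$. Then $|A_y|\le t<\mu$.

Since $|Y|<\mathrm{cov}(\mu)$, some set $\{\gamma_n:n<\omega\}\subseteq\mu$ is included in no $A_y$. Let $s_m=\{\gamma_0,\dots,\gamma_m\}$. Given $y$, choose $n$ with $\gamma_n\notin A_y$. Then $f_{s_m}(y)=0$ for all $m\ge n$. $\square_{1.3(2)}$

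**4.2 Definition.** For $\tau$ regular and uncountable, a *$\tau$-null sequence* is a sequence $\langle f_\xi:\xi<\tau\rangle$ of nonzero members of $X^*$ such that, for each $x\in X$, we have $f_\xi(x)=0$ for all large $\xi<\tau$.

**4.3 Fact.** *Let $\tau$ be regular and uncountable. Then $X$ has a $\tau$-null sequence in each of the following cases:*

1) $\tau<t(X)$;

2) *$X=C(L)$ with $L$ compact and scattered, and $\tau\le\mathrm{dens}\,X$.*

*Proof.* 1) The tightness of an infinite compact space is the supremum of the sizes of its free sequences [Ar]. So $K_X$ has a free sequence of length $\tau$.

By [JS], a compact space with a free sequence of uncountable regular length has a convergent free sequence of that length. So there is a sequence $\langle g_\xi:\xi<\tau\rangle$ converging to some $g\in K_X$, and we may assume that all $g_\xi\ne g$. For each $x$ and $k\ge 1$, eventually $|g_\xi(x)-g(x)|<1/k$. As $\tau$ is regular and uncountable, $\langle g_\xi-g:\xi<\tau\rangle$ is $\tau$-null.

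2) We have $|L|\ge w(L)=\mathrm{dens}\,X\ge\tau$. Let $L'$ be the set of points all of whose neighbourhoods have size at least $\tau$. By compactness, $L'\neq\emptyset$. Take an isolated point $p$ of $L'$ and a closed neighbourhood $U$ of $p$ in $L$ with $U\cap L'=\{p\}$.

Compact subsets of $U\setminus\{p\}$ have size less than $\tau$. Hence each $x\in C(L)$ equals $x(p)$ at all but fewer than $\tau$ points of $U$. So for distinct $p_\xi\in U\setminus\{p\}$, the sequence $\langle\delta_{p_\xi}-\delta_p:\xi<\tau\rangle$ is $\tau$-null. $\square_{4.3}$

**4.4 Claim.** *Assume*

- (a) *$\theta<\mu$ is an infinite cardinal;*
- (b) *for every regular $\tau\in(\theta,\mu)$, $X$ has a $\tau$-null sequence $\langle f^\tau_\xi:\xi<\tau\rangle$;*
- (c) $Y=\{y_\alpha:\alpha<\lambda\}\subseteq X$.

*Then:*

1) *If $\lambda<\mathrm{pp}(\mu)$, then $Y$ is coverable.*

2) *There is a stable choice for $(Y,\mu)$.*

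**4.4A Remark.** In part (2) an ordinal is approximated from above, and each approximation is improved using a bound at its cofinality. This is Shelah's descent argument; see [Sh1, IX] and [Sh2, §1].

*Proof.* Let $\ell(\tau,\alpha)$ be the least $\zeta<\tau$ such that $f^\tau_\xi(y_\alpha)=0$ for all $\xi\in[\zeta,\tau)$.

1) Choose $\mathfrak a$ and $D$ as in 1.2(2) with $\mathrm{cf}(\prod\mathfrak a/D)>\lambda$. We may assume $\min\mathfrak a>\theta$. Some $g\in\prod\mathfrak a$ bounds, modulo $D$, all the functions $\tau\mapsto\ell(\tau,\alpha)$ for $\alpha<\lambda$. The kernels of the countably many functionals $f^\tau_{g(\tau)}$, $\tau\in\mathfrak a$, then cover $Y$.

2) For each limit ordinal $\beta<\mu$, fix an increasing cofinal map $e_\beta:\mathrm{cf}(\beta)\to\beta$. For $I\in[\lambda]^{<\mu}$, let $A(I)$ be the least subset of $\mu$ such that:

- (i) $\theta\cup\{\mu_m:m<\omega\}\subseteq A(I)$;
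- (ii) if $\beta+1\in A(I)$, then $\beta\in A(I)$;
- (iii) if $\beta,\xi\in A(I)$, $\beta$ is a limit and $\xi<\mathrm{cf}(\beta)$, then $e_\beta(\xi)\in A(I)$;
- (iv) if $\beta\in A(I)$, $\mathrm{cf}(\beta)>\theta$ and $\alpha\in I$, then $\ell(\mathrm{cf}(\beta),\alpha)\in A(I)$.

Then $A$ is monotone and $|A(I)|\le\theta+|I|<\mu$.

Let $\gamma\in\mu\setminus A(I)$, and put $\beta=\beta(I,\gamma)=\min(A(I)\setminus\gamma)$. It exists by (i), and $\beta>\gamma$. By (ii), $\beta$ is a limit ordinal. Moreover $\tau=\mathrm{cf}(\beta)>\theta$, since otherwise (i) and (iii) would put an ordinal from $[\gamma,\beta)$ into $A(I)$.

Let $\xi<\tau$ be least with $e_\beta(\xi)\ge\gamma$, and define $c(I,\gamma)=f^\tau_\xi$.

*Clause (b) of 2.2.* Let $\alpha\in I$. By (iv) and (iii), $e_\beta(\ell(\tau,\alpha))\in A(I)\cap\beta$. By the choice of $\beta$, this ordinal is below $\gamma$. Hence $\ell(\tau,\alpha)<\xi$, so $f^\tau_\xi(y_\alpha)=0$.

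*Clause (c) of 2.2.* The functional $c(I,\gamma)$ depends only on $\gamma$ and $\beta(I,\gamma)$. Along an increasing chain, the ordinals $\beta(I_i,\gamma)$ are non-increasing, hence eventually constant. $\square_{4.4}$

*Proof of 1.3(3).* If $\mu$ is strong limit and $t(X)<\mu$, then $Y$ is thin by 1.3(2).

In all the other cases, 4.3 gives a $\tau$-null sequence for every regular uncountable $\tau<\mu$. If $|Y|<\mathrm{pp}(\mu)$, apply 4.4(1). If $|Y|<\mu^{+\omega_1}$, enlarge $Y$ if necessary so that $|Y|\ge\mu$, and apply 4.4(2) and 2.3. $\square_{1.3(3)}$

## §5 The value of non(X)

**5.1 Conclusion.** *Let $X$ have density $\kappa>\aleph_0$.*

1) *We have $\mathrm{non}(X)=\mathrm{cf}([\kappa]^{\aleph_0})$ in each of the following cases.*

- (a) *$\mu\le\kappa\le2^\mu$, where $\mu$ is a strong limit singular cardinal of cofinality $\aleph_0$, and either $\mu<\aleph_\mu$ or $2^\mu\le\mu^{+\omega_1}$. The common value is then $2^\mu$.*
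- (b) *$K_X$ is fragmentable, and $\mathrm{cov}(\mu)\le\mu^{+\omega_1}$ for every singular $\mu\le\kappa$ of cofinality $\aleph_0$.*
- (c) *$2^{\aleph_0}<\aleph_\omega$ and $K_X$ has countable tightness.*
- (d) *$X=C(L)$ with $L$ compact and scattered, and $\kappa$ is below the first fixed point of the aleph function.*
- (e) *$2^{\aleph_0}<\aleph_\omega$, $\kappa$ is below the first fixed point, and every $\mu\le\kappa$ with*
$$\mathrm{cf}(\mu)=\aleph_0<\mu,\qquad \mu^{\aleph_0}>\mu^+,\qquad(\forall\alpha<\mu)\,(|\alpha|^{\aleph_0}<\mu)$$
*is strong limit.*

2) *If $K_X$ is fragmentable, then $\mathrm{non}(X)\ge\min\{\mathrm{cf}([\kappa]^{\aleph_0}),\aleph_{\omega_1}\}$, with no further assumption.*

*Proof.* The upper bound is from [GK].

In case (a), 1.3(3) and 1.3A(2) give $\mathrm{non}(X)\ge\mathrm{cov}(\mu)=2^\mu$, while $\mathrm{cf}([\kappa]^{\aleph_0})\le\kappa^{\aleph_0}\le2^\mu$.

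For the rest, let $Y\subseteq X$ with $|Y|<\mathrm{cf}([\kappa]^{\aleph_0})$. A set of size less than $\kappa$ lies in one hyperplane, so assume $|Y|\ge\kappa$. Take $\mu$ from 1.4 with $\lambda=|Y|$.

Case (b) and part (2) follow from 1.3(1). Case (c) follows from 1.4(β) and 1.3(2). Case (d) follows from 1.3(3) and 1.3A(2).

In case (e), suppose first that $|Y|=\mu$. Then $Y$ is a countable union of sets of size less than $\kappa$, so it is coverable. Otherwise $\mu^{\aleph_0}\ge\mathrm{cov}(\mu)>|Y|\ge\mu^+$. By 1.4(β) and the hypothesis, $\mu$ is strong limit, and 1.3(3) with 1.3A(2) applies. $\square_{5.1}$

Brian and Stuart [BS] construct barrelled subspaces of dimension $\mathrm{cf}([\kappa]^{\aleph_0})\cdot\mathrm{non}(\mathcal M)$ in spaces of density $\kappa$. Thinness gives a bound in the other direction.

**5.2 Conclusion.** *Assume*

- (a) $\aleph_0=\mathrm{cf}(\mu)<\mu\le\mathrm{dens}\,X$;
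- (b) *$\mu$ is strong limit, or $K_X$ is fragmentable;*
- (c) $\lambda^*=\min\{\mathrm{cov}(\mu),\mu^{+\omega_1}\}$.

*Then:*

1) *Every dense barrelled subspace of $X$ has algebraic dimension at least $\lambda^*$.*

2) *If $\mathrm{dens}\,X<\lambda^*$, then $X$ has an infinite-dimensional separable quotient.*

*In particular, if $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}>\aleph_{\omega+1}$, then every Banach space of density $\aleph_{\omega+1}$ has such a quotient.*

*Proof.* Let $Y$ have dense span and size less than $\lambda^*$. By 1.3, $Y$ is thin, as witnessed by some $\langle f_m:m<\omega\rangle$. The functionals $mf_m/\|f_m\|$ are pointwise bounded on $\mathrm{span}\,Y$, but their norms on it are unbounded. So $\mathrm{span}\,Y$ is not barrelled, which proves (1).

For (2), take $Y$ dense. The spaces $\bigcap_{m\ge k}\ker f_m$ are proper, closed and increasing in $k$, and their union is dense. So a subsequence of them is strictly increasing with dense union. By [SW], the existence of such a sequence of closed subspaces is equivalent to having an infinite-dimensional separable quotient. $\square_{5.2}$

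**5.3 Discussion.** Question 1.1 is not answered in full. Suppose $Y\subseteq X$ is a counterexample, and let $\mu$ be as in 1.4. By 1.3, one of the following holds.

- (A) $\mu$ is not strong limit, $K_X$ is not fragmentable, $t(X)<\mu$, and $|\alpha|^{t(X)}\ge\mu$ for some $\alpha<\mu$.
- (B) $|Y|\ge\mu^{+\omega_1}$.

Consider (A) with $\mu<\aleph_\mu$. By 4.4(1), for unboundedly many regular $\tau<\mu$ the ball $K_X$ has no nontrivial convergent sequence of length $\tau$, although its weight is at least $\mu$. We can neither construct nor exclude such a space.

If (B) holds with $\mu$ strong limit, then $\mathrm{pp}(\mu)<\mathrm{cov}(\mu)$, which would answer [Sh3, Problem 1.15] negatively. If (B) holds with $\mu=\aleph_\omega$, then $\mathrm{pp}(\aleph_\omega)>\aleph_{\omega_1}$, which would answer [Sh3, Problem 1.1] negatively.
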